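\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\title{\textbf{Ends of Schreier graphs of bounded automata\\ via colourings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\xo}{X^{\omega}}
\newcommand{\xmo}{X^{-\omega}}
\newcommand{\pcset}{\mathscr{P}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\tile}{\mathscr{T}}
\newcommand{\lims}{\mathscr{J}}
\newcommand{\gr}{\Gamma}
\newcommand{\Ends}{\#\mathit{Ends}}
\newcommand{\Cof}{\mathit{Cof}}

\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\begin{document}
\maketitle

\begin{abstract}
A group generated by a bounded automaton has an orbital Schreier graph $\gr_w$ for every infinite word $w$.
Bondarenko, D'Angeli and Nagnibeda described the number of ends of $\gr_w$ by sofic subshifts, proved that
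it is almost surely one or two, and listed the automata for which it is two. We give short self-contained
proofs of these results. The subshifts are read off from colourings of the post-critical set, and the typical
number of ends is found from a leaf of a spanning tree. The same leaf gives the typical number of components
of a punctured limit space.
\end{abstract}

\tableofcontents

\section{Introduction}

A self-similar object is assembled from smaller copies of itself, and questions about it can often be reduced
to finite questions about the assembly rule. In group theory this principle applies to self-similar groups,
which act on words over a finite alphabet $X$ by means of automata. They include the Grigorchuk group and the
iterated monodromy groups of complex dynamics (see \cite{Nek}).

A finitely generated self-similar group gives a finite Schreier graph on each set $X^n$, and a Schreier graph
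$\gr_w$ on the orbit of each infinite word $w\in\xo$. The assembly rule is especially simple for the bounded
automata of Sidki \cite{Sidki}. Apart from boundedly many edges, the graph on $X^{n+1}$ consists of $|X|$
copies of the graph on $X^n$, and the copies are joined at vertices indexed by a fixed finite set $\pcset$,
the post-critical set \cite{Thesis}. The corresponding limit spaces are post-critically finite fractals
\cite{BN}.

This paper concerns the number of ends of $\gr_w$. It was found for the Basilica group in \cite{DDMN}, and for
bounded automata by Bondarenko, D'Angeli and Nagnibeda \cite{BDN}. Our purpose is to give a simpler proof of
the results of \cite{BDN} on this number.

\subsection*{Plan of the paper and main results}

We prove the following under the standing assumptions of \cite{BDN}, which are recalled in
Section~\ref{sec_assumptions}. References to \cite{BDN} use the numbering of its arXiv version.

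\begin{itemize}
\item The number of ends of every graph $\gr_w$ is determined by explicitly constructed sofic subshifts
(Theorem~\ref{thm_ends} and Corollary~\ref{cor_schreier}; compare \cite[Theorem~8, Corollary~10]{BDN}).

\item Only finitely many graphs $\gr_w$ have more than two ends, and their vertices are eventually periodic
(Proposition~\ref{prop_three}; \cite[Proposition~13, Corollary~14]{BDN}).

\item Almost every $\gr_w$ has one end, except for an explicit list of automata, for which almost every
$\gr_w$ is a line (Theorem~\ref{thm_two}; \cite[Corollary~15, Theorem~17]{BDN}).

\item The same list determines the typical number of components of a punctured tile or limit space
(Theorem~\ref{thm_cut}; \cite[Theorem~21]{BDN}).
\end{itemize}

The proof in \cite{BDN} has several stages. The number of ends is written as a limit of numbers of infinite
components of punctured graphs. Each of these is a second limit, taken over finite punctured graphs. An
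automaton on partitions of subsets of $\pcset$ is built to compute the terms of the second limit, and its
strongly connected components are analysed. The classification then rests on a case analysis of the
transitions of this automaton, which shows that two ends almost surely force $|\pcset|=2$.

Two observations replace these stages. First, a graph has at least $k$ ends when its vertices can be split
into $k$ infinite colour classes joined by finitely many edges. The colours seen on the boundaries of an
increasing sequence of tiles form a path in a finite graph, and every such path can be filled in to a
colouring. This gives the sofic description at once, with no limits and no counting of components, and it
treats critical and regular words together. Second, if some tile graph has a vertex of degree three or more,
then a larger one has a spanning tree with more than $|\pcset|$ leaves. One of the leaves is not
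post-critical, and every $w$ containing this word infinitely often has a one-ended graph. Otherwise all tile
graphs are paths, and the post-critical vertices are their two endpoints.

Several ingredients are not new. Inflation and the model graph come from \cite[Chapter~V]{Thesis}, and the
description of ends by cuts is classical (see \cite{DD}). From \cite{BDN} we take the passage from tile graphs
to Schreier graphs, the separation idea behind Proposition~\ref{prop_three}, and the final step of the
classification, where the list is read off from an augmented model graph. We include proofs of what we use
from them. In related work, Bondarenko and W\"achter \cite{BW} recognize infinite orbits by an automaton on
partitions of $\pcset$. Bartholdi decides colouring problems with local constraints, and monadic second-order
sentences, on these graphs \cite{Bar1}, and proves that the orbit relation is $\omega$-regular \cite{Bar2}.
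We do not use these results.

Section~\ref{sec_prelim} fixes notation, and Section~\ref{sec_ends} contains the proofs on ends.
Section~\ref{sec_cut} treats typical points of limit spaces; the algorithms of \cite{BDN} for individual
cut-points are not discussed. In Section~\ref{sec_example} we carry out the computation for the Basilica
group.

\section{Preliminaries}\label{sec_prelim}

\subsection{Words and automata}

Let $X$ be a finite alphabet with $|X|\geq 2$. We write $X^{*}$, $\xo$ and $\xmo$ for the sets of finite,
right-infinite and left-infinite words. The last two carry the product topology and the uniform Bernoulli
measure. For $w\in\xo$, let $w_n$ be its first $n$ letters and $\sigma^n(w)$ the remaining tail. For
$p\in\xmo$, let $p_n$ be its last $n$ letters. Two sequences in $\xo$ are \emph{cofinal} if they have the same
$n$-th tail for some $n$, and $\Cof(w)$ denotes the class of $w$.

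An \emph{automaton} is a finite set $S$ of length-preserving permutations of $X^{*}$, called \emph{states},
such that for all $s\in S$ and $v\in X^{*}$ there is a state $s|_v\in S$ with $s(vu)=s(v)\,s|_v(u)$ for all
$u$. The states also act on $\xo$, and they generate a self-similar group $G$. We draw $S$ with an arrow from
$s$ to $s|_x$ labelled $x|s(x)$ for each $x\in X$. The identity state is denoted by $1$; all arrows leaving it
return to it.

\subsection{Schreier graphs and tile graphs}

Let $S=S^{-1}$. The \emph{Schreier graph} $\gr_w$ has the $G$-orbit of $w\in\xo$ as its vertex set, and edges
$\{u,s(u)\}$ for $s\in S$. The \emph{tile graph} $T_n$ has vertex set $X^n$, and edges $\{v,s(v)\}$ for
$s|_v=1$. The \emph{orbital tile graph} $T_w$ has vertex set $\Cof(w)$, and edges $\{u,s(u)\}$ whenever
$s|_{u_n}=1$ for some $n$. Loops and repeated edges are discarded in all three graphs.

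For a finite or infinite word $u$, the map $v\mapsto vu$ embeds $T_n$ in a larger tile graph. We call its
image the \emph{copy} $X^nu$ of $T_n$. When $w$ is fixed, we write $K_n$ for the copy $X^n\sigma^n(w)$. The
graph $T_w$ is the union of the increasing sequence of subgraphs $K_0\subset K_1\subset\cdots$.

\subsection{Bounded automata and inflation}

The automaton $S$ is \emph{bounded} if the number of paths of length $n$ avoiding the state $1$ is bounded in
$n$. Assume that $S$ is bounded, that $S=S^{-1}$, and that every state has an incoming arrow.

The input labels of the left-infinite paths avoiding $1$ form the \emph{post-critical set}
$\pcset\subset\xmo$. The input labels of the right-infinite paths avoiding $1$ are the \emph{critical}
sequences. Both sets are finite by boundedness. Since $S=S^{-1}$, output labels give the same two sets. A
sequence is \emph{regular} if it is not cofinal to a critical one; all but countably many sequences are
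regular. The words $p_n$ with $p\in\pcset$ are called \emph{post-critical}, and so are the corresponding
vertices $p_nu$ of a copy $X^nu$.

The \emph{model graph} $M$ has vertex set $\pcset\times X$. Two distinct vertices $(p,x)$ and $(q,y)$ are
adjacent if some left-infinite path labelled $p|q$ ends at a state $s\neq 1$ with $s(x)=y$ and $s|_x=1$.

\begin{lemma}\label{lem_basic}
\begin{enumerate}
\item A word $v$ is post-critical if and only if $s|_v\neq 1$ for some $s\in S$. If $u\in\xo$ is critical,
then all the words $u_n$ are post-critical. If infinitely many of them are, then $u$ is critical.
\item Critical sequences are periodic, and no two of them are cofinal.
\item An edge of a tile graph can leave a copy of $T_n$ only at a post-critical vertex of that copy.
\item The edges of $T_{n+1}$ are the edges of the copies $X^nx$, $x\in X$, together with the \emph{bridges}
$\{p_nx,q_ny\}$, where $\{(p,x),(q,y)\}$ is an edge of $M$.
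\item If $v$ and $v'$ are adjacent in $T_m$, then an edge of $T_{n+m}$ joins the copies $X^nv$ and $X^nv'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every path in $S$ extends indefinitely to the left, and a path ending at a nontrivial state avoids $1$. This
gives the first two claims of item~1. For the third, some single state $s$ satisfies $s|_{u_n}\neq1$ for
infinitely many $n$, and hence for all $n$.

The shift maps the finite set of critical sequences onto itself, so it permutes this set. Item~2 follows.
For item~3, if $s(vu)\notin X^nu$ with $|v|=n$, then $s|_v\neq 1$.

An edge of $T_{n+1}$ is given by a state $s$ and a word $vx$ with $s|_{vx}=1$. If $s|_v=1$, the edge belongs to
the copy $X^nx$. Otherwise, extending the path to the left shows that it is a bridge. Conversely, the last
$n+1$ arrows of a path defining an edge of $M$ give the corresponding bridge. This proves item~4. For item~5,
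extend the path labelled $v|v'$ by $n$ arrows to the left.
\end{proof}

\section{Ends of tile graphs and Schreier graphs}\label{sec_ends}

We first describe the ends of all tile graphs and Schreier graphs, and then turn to their typical number.

\subsection{Standing assumptions}\label{sec_assumptions}

As in \cite[Section~3.1]{BDN}, we assume from now on that
\begin{enumerate}
\item the automaton $S$ is bounded;
\item all the graphs $T_n$ are connected;
\item $S=S^{-1}$, and each state has an incoming arrow.
\end{enumerate}
Then each $T_w$ is an infinite connected locally finite graph. The set $\pcset$ is nonempty, because $T_1$ has
a bridge. Put $\varepsilon(w)=0$ if $w$ is regular and $\varepsilon(w)=1$ otherwise. By
Lemma~\ref{lem_basic}(2), this is the number of critical vertices of $T_w$.

\subsection{Ends and colourings}

The number of ends $\Ends(\gr)$ of a connected locally finite graph is the supremum of the number of infinite
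components left after deleting a finite set of vertices. Given a colouring of the vertices, call an edge
\emph{mixed} if its endpoints have different colours. Then $\Ends(\gr)\geq k$ if and only if there is a
colouring with $k$ colours, all classes infinite, and finitely many mixed edges. Indeed, given $k$ infinite
components, we give $k-1$ of them their own colours and use the last colour for everything else. Conversely,
deleting the endpoints of the mixed edges leaves finitely many components, each of one colour.

\begin{defi}
A \emph{$k$-cut} of $T_w$ is a colouring $c:\Cof(w)\to\{1,\ldots,k\}$ with finitely many mixed edges, in which
each of the $k$ colour classes is infinite or contains a critical sequence.
\end{defi}

\begin{lemma}\label{lem_cut}
\begin{enumerate}
\item The graph $T_w$ has a $k$-cut if and only if $\Ends(T_w)+\varepsilon(w)\geq k$.
\item Given a $k$-cut, for all large $N$ the endpoints of the mixed edges lie in $K_N$, and all $k$ colours
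occur on the post-critical vertices of $K_n$ for every $n\geq N$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{1.} We may assume that $k\geq2$ and that $T_w$ has a critical vertex $u$. A colouring with $k-1$
infinite classes and finitely many mixed edges becomes a $k$-cut when $u$ receives a new colour. Conversely, a
$k$-cut has at most one finite class, so merging two suitable classes leaves $k-1$ infinite ones.

\textit{2.} Let $K_N$ contain the endpoints of the mixed edges and the critical vertex, if there is one. Let
$n\geq N$. The critical vertex is post-critical in $K_n$. An infinite class contains a vertex outside $K_n$. A
shortest path from this vertex to $K_n$ has no mixed edge, and it ends at a post-critical vertex of $K_n$ by
Lemma~\ref{lem_basic}(3).
\end{proof}

\subsection{The number of ends of tile graphs}

\begin{defi}
Let $\A_k$ be the following finite directed graph. Its vertices are the surjections
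$\pcset\to\{1,\ldots,k\}$. It has an arrow $f\xrightarrow{\,x\,}g$, where $x\in X$, if there is a colouring
$F:\pcset\times X\to\{1,\ldots,k\}$ of the model graph such that
\begin{enumerate}
\item[(a)] $F(p,x)=f(p)$ for all $p\in\pcset$;
\item[(b)] $F(p,y)=g(py)$ whenever $py\in\pcset$;
\item[(c)] $F(\,\cdot\,,y)$ is constant for each letter $y\neq x$;
\item[(d)] no edge of $M$ is mixed.
\end{enumerate}
Let $\R_k\subset\xo$ be the sofic subshift formed by the labels of all right-infinite paths in $\A_k$.
\end{defi}

Thus $X^{*}\R_k$ is the set of sequences having a tail in $\R_k$. It is empty for $k>|\pcset|$.

\begin{theor}\label{thm_ends}
For all $w\in\xo$ and $k\geq 1$,
\[
\Ends(T_w)+\varepsilon(w)\geq k \quad\Longleftrightarrow\quad w\in X^{*}\R_k .
\]
\end{theor}
\begin{proof}
Let $w=x_1x_2\ldots$. By Lemma~\ref{lem_cut}(1), we must show that $T_w$ has a $k$-cut exactly when a tail of
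$w$ labels a path in $\A_k$. In both directions the cut and the path are related by
\begin{equation}\label{eq_trace}
f_n(p)=c\bigl(p_n\,\sigma^n(w)\bigr),\qquad F_n(p,y)=c\bigl(p_n\,y\,\sigma^{n+1}(w)\bigr)\qquad (n\geq N).
\end{equation}

Let $c$ be a $k$-cut, and take $N$ as in Lemma~\ref{lem_cut}(2). Increase $N$ so that, for each endpoint $u$ of
a mixed edge and each $s\in S$, if $s|_{u_n}=1$ for some $n$ then $s|_{u_N}=1$. Define $f_n$ and $F_n$ by
\eqref{eq_trace}. Each $f_n$ is surjective, and we claim that $F_n$ gives an arrow
$f_n\xrightarrow{x_{n+1}}f_{n+1}$. Conditions (a) and (b) are immediate. Condition (c) holds because for
$y\neq x_{n+1}$ the copy $X^ny\sigma^{n+1}(w)$ is connected and disjoint from $K_N$. An edge of $M$ corresponds
to a pair of vertices $u,s(u)$ with $s|_{u_n}\neq1$ and $s|_{u_{n+1}}=1$. By the choice of $N$, the vertex $u$
is not an endpoint of a mixed edge, which gives (d).

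Conversely, let $f_N\xrightarrow{x_{N+1}}f_{N+1}\xrightarrow{x_{N+2}}\cdots$ be a path, with colourings
$F_N,F_{N+1},\ldots$ of $M$. After dropping some initial arrows we may assume that the words $p_N$,
$p\in\pcset$, are distinct. Colour $K_N$ in any way that satisfies the first formula of \eqref{eq_trace}.
Suppose that $K_n$ is coloured and that this formula holds for $n$. Extend the colouring to $K_{n+1}$ by giving
the copy $X^ny\sigma^{n+1}(w)$, for $y\neq x_{n+1}$, the constant colour $F_n(\,\cdot\,,y)$. The second formula
then holds for $n$ by (a), and the first holds for $n+1$ by (b). Each new edge lies in a new copy or is a
bridge, so by (d) it is not mixed.

We obtain a colouring of $T_w$ whose mixed edges all belong to $K_N$. Each colour occurs at a post-critical
vertex of every $K_n$, $n\geq N$. If its class is finite, then one vertex is post-critical in infinitely many
$K_n$, and that vertex is critical by Lemma~\ref{lem_basic}(1). So the colouring is a $k$-cut.
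\end{proof}

In particular, $T_w$ has at least $k$ ends if and only if $w$ lies in $X^{*}\R_k$ and is not cofinal to a
critical sequence whose tile graph has fewer than $k$ ends. This is the form of \cite[Theorem~8]{BDN}, with the
subshift now presented by $\A_k$. The exceptional classes are found by a finite check: the tile graph of a
critical sequence $v^{\omega}$ has at least $k$ ends exactly when a power of $v$ labels a closed path in
$\A_{k+1}$.

\subsection{Passing to Schreier graphs}

Let $e(w)$ be the largest $k$ with $w\in X^{*}\R_k$, so that $\Ends(T_w)=e(w)-\varepsilon(w)$.

\begin{cor}\label{cor_schreier}
If $w$ is regular, then $\gr_w=T_w$ has $e(w)$ ends. Otherwise, let $O$ be the set of critical sequences in the
orbit of $w$. Then $\gr_w$ is obtained from the disjoint graphs $T_u$, $u\in O$, by adding edges between points
of $O$, and
\[
\Ends(\gr_w)=\sum_{u\in O}\bigl(e(u)-1\bigr).
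\]
\end{cor}
\begin{proof}
Tile graphs are connected, so each orbit is a union of cofinality classes. If an edge $\{u,s(u)\}$ belongs to
no tile graph, then $s|_{u_n}\neq1$ for all $n$, and both its endpoints are critical. This gives the
description of $\gr_w$. When finitely many graphs are joined by finitely many edges, their numbers of ends add
up.
\end{proof}

The set $O$ is a connected component of the finite graph that these added edges form on the critical
sequences, so it can be computed as well.

\subsection{More than two ends}

\begin{prop}\label{prop_three}
Only finitely many graphs $T_w$ and $\gr_w$ have more than two ends, and all their vertices are eventually
periodic.
\end{prop}
\begin{proof}
We show that $X^{*}\R_3$ contains at most $3^{|\pcset|}$ cofinality classes. Take finitely many pairwise
non-cofinal sequences $w^{(i)}$ in this set, a $3$-cut of each $T_{w^{(i)}}$, and one $N$ satisfying
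Lemma~\ref{lem_cut}(2) for all of them. Choose $n>N$ so that the words $v^{(i)}$ formed by the letters of
$w^{(i)}$ in positions $N+1,\ldots,n$ are distinct. Restricting the $i$-th cut to $K_n$ gives a colouring $c_i$
of $T_n$. It uses all three colours on the post-critical vertices, and its mixed edges have both endpoints in
the copy $U_i=X^Nv^{(i)}$. These copies are connected and pairwise disjoint.

It is enough to prove that $c_i$ and $c_j$ differ on some post-critical vertex when $i\neq j$. Suppose they do
not. The colouring $c_i$ has a constant value $\alpha$ on $U_j$, and $c_j$ has a constant value $\beta$ on
$U_i$. Choose a post-critical vertex whose colour is neither $\alpha$ nor $\beta$. Both colourings are constant
along a shortest path from this vertex to $U_i\cup U_j$. Hence its colour is $\alpha$ or $\beta$, a
contradiction.

The set $X^{*}\R_3$ is shift-invariant. So each of its elements has two cofinal tails $\sigma^i(w)$,
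$\sigma^j(w)$ with $i<j$, and is eventually periodic. This proves the claim for tile graphs. The Schreier
graphs that are not tile graphs contain critical sequences. There are finitely many of them, and their vertices
are cofinal to periodic sequences.
\end{proof}

\subsection{One end almost surely}

\begin{lemma}\label{lem_leaf}
If some $T_n$ has a vertex of degree at least three, then there is a word $v$ that is not post-critical and for
which $T_{|v|}\setminus v$ is connected.
\end{lemma}
\begin{proof}
Choose $j$ with $|X|^j\geq|\pcset|$. The graph $T_{n+j}$ contains $|X|^j$ disjoint copies of $T_n$, and hence
that many disjoint stars with three edges. Extend this forest to a spanning tree. The tree has at least $|X|^j$
vertices of degree at least three, so it has at least $|X|^j+2$ leaves. Take for $v$ a leaf that is not
post-critical.
\end{proof}

\begin{prop}\label{prop_one}
Let $v$ be a word as in Lemma~\ref{lem_leaf}. If $v$ occurs in $w$ infinitely often, then $\gr_w=T_w$ has one
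end. In particular, this holds for almost every $w$.
\end{prop}
\begin{proof}
Consider a $k$-cut of $T_w$, and take $N$ as in Lemma~\ref{lem_cut}(2). Let $m=|v|$, and choose $n\geq N$ such
that $\sigma^n(w)$ begins with $v$. The vertices of $K_{n+m}$ are divided among the copies
$X^nv'\sigma^{n+m}(w)$, $v'\in X^m$, and $K_n$ is the copy with $v'=v$. Since $T_m\setminus v$ is connected,
the other copies together span a connected subgraph, by Lemma~\ref{lem_basic}(5). This subgraph avoids $K_N$,
so it has a single colour. It contains all post-critical vertices of $K_{n+m}$, because $v$ is not
post-critical. Hence $k=1$. By Lemma~\ref{lem_cut}(1), the graph $T_w$ has one end and $w$ is regular.
\end{proof}

\subsection{Two ends almost surely}

\begin{lemma}\label{lem_path}
If all vertices of all $T_n$ have degree at most two, then $\pcset$ has exactly two elements $p,q$. Every $T_n$
is a path, and its endpoints are $p_n$ and $q_n$ whenever these words differ.
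\end{lemma}
\begin{proof}
The graph $T_w$ is infinite and connected, with degrees at most two. It is therefore a ray or a line, and its
connected subgraph $T_n$ is a path.

Let $p\in\pcset$ be read along a path ending at a state $s\neq1$. This state moves some word, and hence all
extensions of that word. By boundedness, one such extension $u$ satisfies $s|_u=1$. Then the vertex $p_nu$ of
$T_{n+|u|}$ has a neighbour in $X^ns(u)$, which is outside the copy $X^nu$. So $p_n$ has degree at most one in
$T_n$, for every $n$. Consequently $|\pcset|\leq2$.

If $\pcset=\{p\}$, then $p=x^{-\omega}$ for a letter $x$, since deleting the last letter preserves $\pcset$.
The copy $Xx$ must be attached to the rest of $T_2$ at its only post-critical vertex $xx$. Then $p_2=xx$ has
degree at least two, a contradiction.
\end{proof}

The classification is stated for a normal form of $S$. Call a state \emph{finitary} if all its arrows end at
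$1$. The automaton is in \emph{basic form} if every other state has exactly one loop, and its remaining arrows
end at finitary states. A bounded automaton in which every state has an incoming arrow takes this form when $X$
is replaced by a suitable power $X^l$ (see \cite{Sidki} and \cite[Proposition~3.9.11]{Nek}). This replaces
$T_n$ by $T_{ln}$. It does not affect $T_w$, $\gr_w$, the measure, or the standing assumptions.

Given distinct letters $x,y$, we name six types of nontrivial states, following \cite{BDN}. All arrows not
mentioned end at $1$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
I: & a loop $x|y$; & I$'$: & a loop $y|x$;\\
II: & a loop $x|x$; & II$'$: & a loop $y|y$;\\
III: & a loop $x|x$, and an arrow $y|y$ to a state of type III$'$; & III$'$: & finitary.
\end{tabular}
\end{center}
For an ordering $x_1,\ldots,x_m$ of $X$, we call the pairs $\{x_{2i-1},x_{2i}\}$ \emph{odd} and the pairs
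$\{x_{2i},x_{2i+1}\}$ \emph{even}.

\begin{theor}\label{thm_two}
Almost all graphs $\gr_w$ (equivalently, $T_w$) have one end, or almost all have two ends. The second
alternative holds if and only if all $T_n$ are paths. This happens if and only if $S$, brought to basic form,
is one of the following, for some distinct letters $x,y$.
\begin{enumerate}
\item $S=\{1,a,a^{-1}\}$, where $a$ has type I and is transitive on $X$ (an adding machine).
\item There is an ordering $x=x_1,x_2,\ldots,x_m=y$ of $X$ for which (a) or (b) holds.
\begin{enumerate}
\item The number $m$ is odd, and the nontrivial states have types II and II$'$. The nontrivial orbits on $X$ of
the states of type II, taken together, are exactly the even pairs. Those of the states of type II$'$ are
exactly the odd pairs.
\item The number $m$ is even, and the nontrivial states have types II, III and III$'$. The nontrivial orbits on
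$X$ of the states of types II and III, taken together, are exactly the even pairs. Those of the states of type
III$'$ are exactly the odd pairs.
\end{enumerate}
\end{enumerate}
For these automata every $\gr_w$ is a line, except that $\gr_{x^{\omega}}$ and $\gr_{y^{\omega}}$ are rays in
Case~2(a), and $\gr_{x^{\omega}}$ is a ray in Case~2(b).
\end{theor}
\begin{proof}
If some $T_n$ has a vertex of degree at least three, then almost all graphs have one end, by
Proposition~\ref{prop_one}. Otherwise Lemma~\ref{lem_path} applies, and $T_w$ is a ray or a line. A vertex $u$
of $T_w$ has degree one exactly when $u_n$ is an endpoint of $T_n$ for all large $n$, that is, when $u$ is
critical. So $\gr_w=T_w$ is a line for regular $w$, and $T_w$ is a ray for the other $w$. This proves the first
two assertions.

Now let $S$ be in basic form, and suppose that all $T_n$ are paths. A loop $z|z'$ at a nontrivial state puts
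$z^{-\omega}$ and $z'^{-\omega}$ in $\pcset$. An arrow $t|t'$ from that state to a nontrivial finitary state
adds the non-periodic sequences $z^{-\omega}t$ and $z'^{-\omega}t'$. All of $\pcset$ arises in this way, and
every nontrivial finitary state receives such an arrow. As $\pcset=\{p,q\}$, there are two possibilities, with
$x\neq y$:
\begin{itemize}
\item[(A)] $p=x^{-\omega}$, $q=y^{-\omega}$, and the nontrivial states have types I, I$'$, II, II$'$;
\item[(B)] $p=x^{-\omega}$, $q=x^{-\omega}y$, and the nontrivial states have types II, III, III$'$.
\end{itemize}
Every automaton in the list also satisfies (A) or (B). Under either condition, a state $s$ contributes the
following edges to $M$, and a state of type I$'$ contributes the same edges as its inverse.
\begin{center}
\begin{tabular}{lll}
type I: & $\{(p,z),(q,s(z))\}$ & for $z\neq x$;\\
types II, III: & $\{(p,z),(p,s(z))\}$ & for $s(z)\neq z$;\\
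types II$'$, III$'$: & $\{(q,z),(q,s(z))\}$ & for $s(z)\neq z$.
\end{tabular}
\end{center}
Form a multigraph $\overline{M}$ by adding to $M$ an edge from $(p,z)$ to $(q,z)$ for each $z\in X$. By
Lemma~\ref{lem_basic}(4), the graph $T_{n+1}$ is obtained by replacing the added edges with copies of $T_n$. If
$n\geq2$ and $T_n$ is a path from $p_n$ to $q_n$, this replacement is a subdivision. Hence, if all $T_n$ are
paths, Lemma~\ref{lem_path} gives
\begin{equation}\label{eq_chain}
\overline{M}\text{ is a path from $(p,x)$ to $(q,y)$ under (A), or from $(p,x)$ to $(p,y)$ under (B).}
\end{equation}
Conversely, \eqref{eq_chain} implies by induction that every $T_n$ is a path from $p_n$ to $q_n$. It remains to
compare \eqref{eq_chain} with the list. Put $m=|X|$. Under \eqref{eq_chain}, the $m$ added edges alternate with
the edges of $M$, so $M$ has $m-1$ edges.

Suppose that $S$ contains a state $a$ of type I. Its $m-1$ edges are then all the edges of $M$, and $a$ is
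transitive on $X$ because $\overline{M}$ is connected. Any state of type I permutes $X$ as $a$ does, and so
equals $a$. A state of type II or II$'$ would fix every letter, and so would be trivial. This is Case~1.
Conversely, in Case~1 the graph $\overline{M}$ is the path $(q,y),(p,y),(q,a(y)),(p,a(y)),\ldots,(q,x),(p,x)$.

Suppose that $S$ has no state of type I, and hence none of type I$'$. The edges of $M$ then preserve the first
coordinate. So \eqref{eq_chain} says that, for some ordering $x=x_1,\ldots,x_m=y$, the graph $\overline{M}$ is
the path
\[
(p,x_1),\ (q,x_1),\ (q,x_2),\ (p,x_2),\ (p,x_3),\ (q,x_3),\ \ldots,
\]
with $m$ odd under (A) and even under (B). In other words, the pairs $\{z,s(z)\}$ with $s(z)\neq z$ are exactly
the even pairs for the types II, III, and exactly the odd pairs for the types II$'$, III$'$. Pairs of the same
parity are disjoint, so these pairs are orbits. This is precisely Case~2.

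Finally, the critical sequences are $x^{\omega}$ and $y^{\omega}$ under (A), and $x^{\omega}$ alone under (B).
Their tile graphs are rays starting at these points. In Case~1 the edge $a(x^{\omega})=y^{\omega}$ joins the
two rays into a line. In Case~2 each loop of $S$ has equal input and output letters, so no edge is added in
Corollary~\ref{cor_schreier}.
\end{proof}

\section{Cut-points of tiles and limit spaces}\label{sec_cut}

\subsection{Tiles and limit spaces}

We recall the setting from \cite[Chapter~3]{Nek}. A group generated by a bounded automaton has a
\emph{nucleus}: a smallest finite set that contains, for each element $g$, the restrictions $g|_v$ to all
sufficiently long words. The nucleus is a symmetric bounded automaton in which every state has an incoming
arrow. In this section $S$ is the nucleus.

The \emph{limit space} $\lims$ is the quotient of $\xmo$ in which $\xi$ and $\eta$ are identified if and only
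if $\xi|\eta$ labels a left-infinite path in $S$. The \emph{tile} $\tile$ is defined in the same way, using
only paths that end at $1$. Both spaces carry the image of the Bernoulli measure. The tile is connected if and
only if all $T_n$ are connected \cite[Proposition~3.3.10]{Nek}. We assume this, so that the standing
assumptions hold.

\subsection{Removing a typical point}

\begin{theor}\label{thm_cut}
If $S$ is not in the list of Theorem~\ref{thm_two}, then $\tile\setminus t$ and $\lims\setminus t$ are
connected for almost every point $t$. If $S$ is in the list, then $\tile$ is an interval, and $\lims$ is a
circle in Case~1 and an interval in Case~2.

Consequently, the typical number of components of $\tile\setminus t$ equals the typical number of ends of
$\gr_w$. The space $\lims\setminus t$ has two components almost surely in Case~2, and one otherwise.
\end{theor}
\begin{proof}
Let $\tile_u$ be the image of $\xmo u$ in $\tile$. It is a continuous image of $\tile$, so it is connected. If
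$u$ and $u'$ are adjacent in $T_n$, then $\tile_u$ meets $\tile_{u'}$, since the path labelled $u|u'$ extends
to the left.

Suppose that $S$ is not in the list, and take $v$ from Lemma~\ref{lem_leaf}. For every word $u$, the graph
$T_{|vu|}\setminus vu$ is connected. Indeed, the copy $X^{|v|}u$ stays connected when $vu$ is removed, and by
Lemma~\ref{lem_basic}(3) a path from outside first meets this copy at a vertex other than $vu$. Almost every
$\xi\in\xmo$ contains $v$ infinitely often and lies outside the countable set $\pcset X^{*}$. Such a sequence
is identified with no other in $\tile$ or in $\lims$. If $t$ is its image, then $\tile\setminus t$ is the
increasing union of the sets
\[
\bigcup_{u\in X^n,\ u\neq\xi_n}\tile_u ,
\]
and these are connected whenever $\xi_n$ begins with $v$. Thus $\tile\setminus t$ is connected, and so is its
image $\lims\setminus t$.

Suppose that $S$ is in the list, so that $T_n$ is a path from $p_n$ to $q_n$. Assign to its $i$-th vertex the
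$i$-th of the $|X|^n$ equal closed subintervals of $[0,1]$. By Lemma~\ref{lem_basic}(5), the copies $Xu$,
$u\in X^n$, follow one another along $T_{n+1}$ in the order of $T_n$. Hence the intervals assigned to
$\xi_1,\xi_2,\ldots$ are nested, and their common point defines a continuous surjection $\xmo\to[0,1]$. It
identifies $\xi$ and $\eta$ exactly when $\xi_n$ and $\eta_n$ are equal or adjacent for all $n$. By K\"onig's
lemma, this is the relation defining $\tile$. Since $\xmo$ is compact, $\tile$ is homeomorphic to $[0,1]$, with
$p$ and $q$ as its endpoints. The paths avoiding $1$ glue $p$ to $q$ in Case~1, and make no further
identification in Case~2.
\end{proof}

\section{Example}\label{sec_example}

The Basilica group acts on words over $X=\{0,1\}$ by
\[
a(0v)=0\,b(v),\qquad a(1v)=1v,\qquad b(0v)=1\,a(v),\qquad b(1v)=0v .
\]
Take $S=\{1,a^{\pm1},b^{\pm1}\}$. The post-critical sequences are $p=0^{-\omega}$, $q=(01)^{-\omega}$ and
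$r=(10)^{-\omega}$, with $p=p0$, $q=r1$ and $r=q0$. The model graph has two edges, joining $(p,1)$ to $(q,1)$
and to $(r,0)$. Write a colouring $f$ as the triple $(f(p),f(q),f(r))$. Conditions (a)--(d) give the arrows
\[
(i,j,l)\xrightarrow{\ 0\ }(i,l,j),\qquad (i,i,l)\xrightarrow{\ 1\ }(i,l,i),
\]
and no others. Therefore
\[
\R_2=(0X)^{\omega}\cup(X0)^{\omega},\qquad \R_3=\{0^{\omega}\}.
\]
For regular $w$, the graph $\gr_w$ has two ends if eventually every second letter of $w$ is $0$, and one end
otherwise. The critical sequences $0^{\omega}$, $(01)^{\omega}$, $(10)^{\omega}$ lie in one orbit, and $e$
takes the values $3,2,2$ on them. Their Schreier graph has $2+1+1=4$ ends. This agrees with \cite{DDMN} and
\cite{BDN}.

\begin{thebibliography}{10}

\bibitem{Bar1}
L.~Bartholdi,
\newblock Monadic second-order logic and the domino problem on self-similar graphs,
\newblock arXiv:2011.02735.

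\bibitem{Bar2}
L.~Bartholdi,
\newblock Automatic actions I. Bounded automata and orbits,
\newblock arXiv:2606.08101.

\bibitem{Thesis}
I.~Bondarenko,
\newblock Groups generated by bounded automata and their Schreier graphs,
\newblock Ph.D. Dissertation, Texas A\&M University, 2007.

\bibitem{BDN}
I.~Bondarenko, D.~D'Angeli, and T.~Nagnibeda,
\newblock Ends of Schreier graphs and cut-points of limit spaces of self-similar groups,
\newblock {\em J. Fractal Geom.} \textbf{4} (2017), 369--424; arXiv:1601.07587.

\bibitem{BN}
I.~Bondarenko and V.~Nekrashevych,
\newblock Post-critically finite self-similar groups,
\newblock {\em Algebra Discrete Math.} (2003), no.~4, 21--32.

\bibitem{BW}
I.~Bondarenko and J.~P.~W\"achter,
\newblock On orbits and the finiteness of bounded automaton groups,
\newblock arXiv:1912.06897.

\bibitem{DDMN}
D.~D'Angeli, A.~Donno, M.~Matter, and T.~Nagnibeda,
\newblock Schreier graphs of the Basilica group,
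\newblock {\em J. Mod. Dyn.} \textbf{4} (2010), 167--205.

\bibitem{DD}
W.~Dicks and M.~J.~Dunwoody,
\newblock {\em Groups acting on graphs},
\newblock Cambridge University Press, Cambridge, 1989.

\bibitem{Nek}
V.~Nekrashevych,
\newblock {\em Self-similar groups},
\newblock Mathematical Surveys and Monographs, vol.~117, Amer. Math. Soc., Providence, RI, 2005.

\bibitem{Sidki}
S.~Sidki,
\newblock Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity,
\newblock {\em J. Math. Sci. (New York)} \textbf{100} (2000), 1925--1943.

\end{thebibliography}
\end{document}
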